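\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the cone structure at singular points of H\"older asymptotically uniform measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lewis proved that near a nonflat point, the support of a three-dimensional H\"older asymptotically uniform measure on $\RR^4$ is the image of the Kowalski--Preiss cone under a $C^{1,\beta}$ diffeomorphism of the ambient space. We give a short proof of this theorem, with an explicit exponent. Beyond elementary analysis, it uses only the Kowalski--Preiss classification and Whitney's extension theorem. In particular, it does not assume the regularity theory at flat points.
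\end{abstract}

\vspace{10pt}

\noindent AMS Subject Classification: 28A75, 49Q15

\section{Introduction}

This paper concerns the extent to which the masses of small balls determine the shape of the support of a measure. Suppose that these masses agree with the Euclidean ones up to a H\"older error. David, Kenig and Toro \cite{DKT} in codimension one, and Preiss, Tolsa and Toro \cite{PTT} in general, proved that the support is then a $C^{1,\beta}$ manifold wherever it is flat enough. For three-dimensional measures on $\RR^4$, Lewis \cite{Lew} described the support at the remaining points. Our purpose is to give a short proof of his theorem.

The model for such points comes from the case of no error. Let $B(x,r)$ denote the closed ball, and let $\omega_3$ be the volume of the unit ball of $\RR^3$. Write points of $\RR^4$ as $x=(x',x_4)$ with $x'\in\RR^3$, and put
\[
\cC=\{x\in\RR^4: x_4^2=|x'|^2\}.
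\]
A \emph{KP cone} is the image of $\cC$ under a rigid motion, and its \emph{vertex} is the image of $0$.

\begin{theorem}[Kowalski and Preiss \cite{KP}]\label{KP}
Let $\nu$ be a nonzero Radon measure on $\RR^4$ such that $\nu(B(x,r))=\omega_3r^3$ for all $x\in\supp\nu$ and $r>0$. Then $\supp\nu$ is a hyperplane or a KP cone.
\end{theorem}

The following definitions are those used in \cite{Lew}.

\begin{definition}
Let $\mu$ be a nonzero Radon measure on $\RR^4$, let $\Sigma=\supp\mu$, and let $\alpha>0$.
\begin{enumerate}[(1)]
\item The measure $\mu$ is \emph{$(\alpha,3)$-H\"older asymptotically uniform} if every compact $K\subseteq\Sigma$ admits constants $C_K,r_K>0$ such that
\[
|\mu(B(x,r))-\omega_3r^3|\le C_Kr^{3+\alpha}\quad\mbox{for } x\in K,\ 0<r\le r_K.
\]
\item For $x\in\Sigma$, let $r\,\theta_\Sigma(x,r)$ be the infimum, over hyperplanes $P\ni x$, of the Hausdorff distance between $\Sigma\cap B(x,r)$ and $P\cap B(x,r)$. The point $x$ is \emph{flat} if $\theta_\Sigma(x,r)\to0$ as $r\downarrow0$, and \emph{nonflat} otherwise.
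\end{enumerate}
\end{definition}

We prove the main theorem of \cite{Lew} in its precise form (Theorems 1.7 and 4.1 of the arXiv version), with an explicit value of $\beta$.

\begin{theorem}\label{main}
Let $\alpha>0$ and $\beta=\frac{\alpha}{20(\alpha+3)}$. Let $\mu$ be an $(\alpha,3)$-H\"older asymptotically uniform measure on $\RR^4$, and let $x_0$ be a nonflat point of $\Sigma=\supp\mu$. Then there are a KP cone $\cC_0$ with vertex $0$, open sets $U\ni0$ and $U'\ni x_0$, and a $C^{1,\beta}$ diffeomorphism $\varphi:U\to U'$ such that
\[
\varphi(\cC_0\cap U)=\Sigma\cap U',\qquad \varphi(0)=x_0,\qquad D\varphi(0)=\Id.
\]
\end{theorem}

As in \cite{Lew}, this covers H\"older asymptotically optimally doubling measures too, since each of them shares its support with a H\"older asymptotically uniform measure \cite[Section 2]{PTT}.

Lewis's proof relies on Preiss's connectedness theorem for tangent measures \cite{Pre}, Badger's work on flat points \cite{Bad}, Reifenberg's disk theorem combined with a degree argument, and a quantitative version of the regularity theorem of \cite{DKT}. None of these results is needed here. The proof is shortened in three places.

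First, at each scale $\Sigma$ almost lies in the zero set of a quadratic polynomial with Laplacian $-2$. The difference of two such polynomials is harmonic, and no nonzero harmonic polynomial of degree at most two vanishes on a KP cone. So at a nonflat point the polynomials converge at a H\"older rate. This replaces the analysis of second moments and of approximating cones in \cite[Section 4]{Lew}. Second, the estimate at flat points reduces to one lemma, proved by evaluating a polynomial at six points. Third, we flatten $\Sigma$ onto the cone by extending one scalar function, its height above the cone. Lewis also ends with Whitney's theorem, but applies it to a vector-valued parametrization, which must first be constructed and differentiated.

Several ideas are borrowed, although we prove everything we use from them. The approximate quadratic equation comes from the moment computations of \cite{KP} and \cite{DKT}. Lemma \ref{flatlemma} follows the outline of the flat case in \cite{DKT} and \cite[Section 3]{PTT}: distinguish cases by the size of the linear term, use the trace, and exclude a second sheet. Our changes are to work with one pair of scales and to replace the topological input by an absorption argument. Lemma \ref{blowup} is a form of a result of Kenig and Toro \cite{KT}. Lemma \ref{persist} is an instance of Preiss's connectedness argument \cite{Pre}; see \cite{Bad,BL} for versions for sets. Summing differences of approximating polynomials over dyadic scales is Campanato's method \cite{Cam}.

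The paper is organized as follows. Section 2 contains the geometric lemmas, which involve no measure. Section 3 treats blow-ups of $\Sigma$. Section 4 gives the H\"older estimates at and near a nonflat point, and Section 5 constructs $\varphi$. The letter $C$ denotes a constant that may change from line to line. It is absolute in Section 2, and afterwards may depend on $\alpha$ and $\mu$.

\section{The Geometry of Sets Close to Planes and Quadrics}

In Section 2.1 we choose a convenient measure of flatness. Section 2.2 records one fact about planes and one about KP cones. In Section 2.3 we show that a flat set lying very near a suitable quadric is much flatter at a smaller scale. Throughout the paper, $\delta=10^{-4}$.

\subsection{Convergence of Sets and Flatness}

For closed sets containing $0$, we write $E_j\to E$ if the distance functions $d(\cdot,E_j)$ converge locally uniformly to $d(\cdot,E)$. In that case $E$ is the set of limits of sequences $y_j\in E_j$. By the Arzel\`a--Ascoli theorem, every sequence of such sets has a convergent subsequence.

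For a closed set $E$, a point $x\in E$ and $r>0$, let
\[
f_E(x,r)=\frac1r\,\min_P\,\max_{y\in B(x,r)}|d(y,E)-d(y,P)|\in[0,1],
\]
where $P$ ranges over the hyperplanes through $x$. This quantity is invariant under similarities, and $rf_E(x,r)$ is continuous and nondecreasing in $r$. If $E_j\to E$, then $f_{E_j}(0,r)\to f_E(0,r)$. Moreover,
\begin{equation}\label{thetaf}
\theta_\Sigma(x,r)\le 2f_\Sigma(x,r).
\end{equation}
Indeed, let $P$ attain the minimum $f=f_\Sigma(x,r)$. A point of $\Sigma\cap B(x,r)$ is within $fr$ of its projection on $P$, which lies in $B(x,r)$. A point of $P\cap B(x,r)$ is within $fr$ of a point of $P\cap B(x,r-fr)$, and the latter is within $fr$ of $\Sigma\cap B(x,r)$.

\subsection{Planes and KP Cones}

\begin{lemma}\label{normals}
Suppose that $f_E(x,s)\le\delta$. Let $n_1,n_2$ be unit vectors with $\ip{n_1}{n_2}\ge0$, and assume that $|\ip{n_i}{y-x}|\le\eps s$ for $i=1,2$ and all $y\in E\cap B(x,s)$. Then $|n_1-n_2|\le5\eps$.
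\end{lemma}

\begin{proof}
Take $x=0$ and $s=1$, and let $P$ attain the minimum in $f_E(0,1)$. Choose $c_1,c_2$ with $c_1^2+c_2^2=1$ so that $v=c_1n_1+c_2n_2\in P$. Then $|v|^2\ge1-\ip{n_1}{n_2}=\frac12|n_1-n_2|^2$. If $v\ne0$, pick $y\in E$ within $\delta$ of $v/(2|v|)$. Then $(\frac12-\delta)|v|\le\ip vy\le\sqrt2\,\eps$, and the claim follows.
\end{proof}

\begin{lemma}\label{algebra}
A polynomial of degree at most two that vanishes on a nonempty relatively open subset of $\cC$ is a multiple of $x_4^2-|x'|^2$. In particular, it is zero if it is harmonic.
\end{lemma}

\begin{proof}
After subtracting a multiple of $x_4^2-|x'|^2$, the polynomial has the form $x_4\ell(x')+m(x')$. Then $|x'|^2\ell^2=m^2$ on an open subset of $\RR^3$, hence identically. Since $|x'|^2$ is irreducible, unique factorization forces $\ell=m=0$. Finally, $\Delta(x_4^2-|x'|^2)=-4\neq0$.
\end{proof}

\subsection{Flat Sets Close to a Quadric}

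\begin{definition}
A polynomial $q(z)=\ip bz+\ip{Az}z$ on $\RR^4$ is \emph{admissible} if $A$ is symmetric, $A\ge-\Id$, and $\tr A=-1$.
\end{definition}

The eigenvalues of such an $A$ lie in $[-1,2]$, and the least is at most $-\frac14$. If $q$ is admissible, so is $R^{-2}q(Rz)$ for every $R>0$.

\begin{lemma}\label{flatlemma}
Let $E\ni0$ be closed, with $f_E(y,s)\le\delta$ for all $y\in E\cap B(0,1)$ and $0<s\le1$. Let $0<t\le\delta$, and suppose that an admissible $q$ satisfies $|q|\le t^3$ on $E\cap B(0,1)$. Then there is a unit vector $n$ such that
\[
|\ip nz|\le Ct^{5/4}\quad\mbox{for all } z\in E\cap B(0,t).
\]
\end{lemma}

\begin{proof}
On $E\cap B(0,t)$ we have $|\ip bz|\le3t^2$. So if $|b|\ge t^{3/4}$, we can take $n=b/|b|$. Assume that $|b|<t^{3/4}$, and diagonalize $A$ with its least eigenvalue $-\lambda$ last. Then
\[
q(z)=p(z')+b_4z_4-\lambda z_4^2,\qquad p(z')=\sum_{i=1}^3(a_iz_i^2+b_iz_i),
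\]
where $\frac14\le\lambda\le1$ and $a_1+a_2+a_3=\lambda-1\le0$. We show that $n=e_4$ works.

\emph{Step 1: each of the six points $\pm e_i/8\in\RR^3$ is within $\delta$ of $z'$ for some $z\in E\cap B(0,1)$.} Let $P$ attain the minimum in $f_E(0,1)$. Every $w\in P\cap B(0,\frac12)$ is within $\delta$ of some $z\in E\cap B(0,1)$, so
\[
|\ip{Aw}w|\le|q(z)|+|b|+3\delta\le\tfrac1{100}.
\]
Hence $\frac14w_4^2\le2|w'|^2+\frac1{100}$. When $|w|=\frac12$ this gives $\frac14\le9|w'|^2+\frac1{25}$, so $|w'|\ge\frac18$. Thus $|w|\le4|w'|$ on $P$. It follows that each of the six points equals $w'$ for some $w\in P\cap B(0,\frac12)$, which proves Step 1.

\emph{Step 2: $N:=\max_{i\le3}\max(|a_i|,|b_i|)\le Ct^{3/2}$.} For $z\in E\cap B(0,1)$, completing the square gives
\[
p(z')=q(z)+\lambda z_4^2-b_4z_4\ge-t^3-\frac{b_4^2}{4\lambda}\ge-2t^{3/2}.
\]
Also $|\nabla p|\le4N$ on the unit ball. By Step 1, each of the six numbers $p(\pm e_i/8)=a_i/64\pm b_i/8$ is at least $-m$, where $m=2t^{3/2}+4\delta N$. Their sum is $(\lambda-1)/32\le0$, so each has absolute value at most $5m$. Therefore $N\le320m\le640t^{3/2}+N/2$, which proves Step 2.

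\emph{Step 3: conclusion.} Put $h=b_4/\lambda$. By Step 2, every $z\in E\cap B(0,3t)$ satisfies
\[
|z_4|\,|z_4-h|=\lambda^{-1}|p(z')-q(z)|\le\sigma^2,\qquad\mbox{where }\sigma=Ct^{5/4}.
\]
So $E\cap B(0,3t)$ lies in the union of the slabs $\{|z_4|\le\sigma\}$ and $\{|z_4-h|\le\sigma\}$. If $|h|\le2\sigma$, we are done. Otherwise the slabs are a positive distance apart, and it suffices to show that the second one misses $E\cap B(0,t)$.

Suppose that $y,z\in E\cap B(0,3t)$ lie in different slabs, and that $d=|y-z|\le t$. Let $P\ni y$ attain the minimum in $f_E(y,d)$. The midpoint of $y$ and $z$ is within $\delta d/2$ of $P$, hence within $3\delta d/2$ of $E$. So there is $w\in E$ with $|w-y|,|w-z|\le\frac23d$. Provided that $w\in B(0,3t)$, one of the pairs $(y,w)$ and $(w,z)$ again lies in different slabs. If the second slab contained a point $z\in E\cap B(0,t)$, we could iterate this from the pair $(0,z)$. The points produced stay in $B(0,3t)$, because $t\sum_{k\ge0}(2/3)^k=3t$. We would obtain points in different slabs arbitrarily close together, which is impossible.
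\end{proof}

\section{Blow-ups of H\"older Asymptotically Uniform Measures}

In this section we identify the blow-ups of $\Sigma$ and deduce that flatness at one small scale persists at all smaller scales. Let $\mu$ be as in Theorem \ref{main}, and write $\mu_{x,r}(E)=r^{-3}\mu(x+rE)$. Replacing $\mu$ by $\mu_{x_0,r}$ for a small $r$, we assume from now on that $x_0=0$ and
\begin{equation}\label{hyp}
|\mu(B(x,r))-\omega_3r^3|\le Cr^{3+\alpha}\quad\mbox{for } x\in\Sigma\cap B(0,2),\ 0<r\le2.
\end{equation}
We abbreviate $f_\Sigma$ to $f$. A \emph{blow-up} is a limit of sets $(\Sigma-x_j)/r_j$ with $x_j\in\Sigma\cap B(0,1)$ and $r_j\to0$. It is a blow-up \emph{at $x$} if $x_j=x$ for all $j$.

\begin{lemma}\label{blowup}
Every blow-up is a hyperplane or a KP cone.
\end{lemma}

\begin{proof}
Let $(\Sigma-x_j)/r_j\to S$. By (\ref{hyp}), a subsequence of $\mu_j=\mu_{x_j,r_j}$ converges weakly to a Radon measure $\nu$, and $\nu$ vanishes off $S$. Each $y\in S$ is a limit of points $y_j\in\supp\mu_j$, and (\ref{hyp}) gives $\mu_j(B(y_j,r))\to\omega_3r^3$ for every $r>0$. Comparing with slightly larger and smaller balls, we get $\nu(B(y,r))=\omega_3r^3$. Thus $S=\supp\nu$, and Theorem \ref{KP} applies.
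\end{proof}

\begin{lemma}\label{persist}
For every $\eps>0$ there is $\eta>0$ with the following property. If $x\in\Sigma\cap B(0,1)$, $r\le\eta$ and $f(x,r)\le\eta$, then $f(x,s)\le\eps$ for all $0<s\le r$.
\end{lemma}

\begin{proof}
Let $\eps_0=f_\cC(0,1)>0$. If $S\ni0$ is a KP cone with vertex $v$, then $f_S(0,t)\ge\eps_0-|v|/t$. We may assume that $\eps<\eps_0$.

If the lemma fails, there are $x_j\in\Sigma\cap B(0,1)$ and $r_j\to0$ such that $f(x_j,r_j)\to0$, while $f(x_j,s)>\eps$ for some $s\le r_j$. Let $s_j$ be the largest $s\le r_j$ with $f(x_j,s)\ge\eps$. For large $j$, continuity gives $f(x_j,s_j)=\eps$, and $f(x_j,s)\le\eps$ for $s_j\le s\le r_j$. Since $\eps s_j\le r_jf(x_j,r_j)$, we have $r_j/s_j\to\infty$. A subsequential limit $S$ of $(\Sigma-x_j)/s_j$ therefore satisfies $f_S(0,1)=\eps$, and $f_S(0,t)\le\eps$ for all $t\ge1$. The first property excludes a hyperplane and the second excludes a KP cone. This contradicts Lemma \ref{blowup}.
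\end{proof}

\section{Estimates near a Nonflat Point}

We keep (\ref{hyp}), and recall that $0$ is a nonflat point of $\Sigma$. Set
\[
\gamma=\frac{\alpha}{\alpha+3}\in(0,1),\qquad\mbox{so that}\qquad\beta=\frac\gamma{20}.
\]
In Section 4.1 we produce admissible polynomials that almost vanish on $\Sigma$. We use them at the origin in Section 4.2, and at nearby points in Section 4.3.

\subsection{Quadrics from the Moments}

\begin{lemma}\label{moments}
There is $R_0>0$ such that for all $x\in\Sigma\cap B(0,1)$ and $0<R\le R_0$, some admissible polynomial $q_{x,R}$ satisfies
\[
|q_{x,R}(y-x)|\le CR^{2+\gamma}\quad\mbox{for all } y\in\Sigma\cap B(x,R).
\]
\end{lemma}

\begin{proof}
Define $r$ by $R=r^{1+\alpha/3}$, and let $\nu=\mu_{x,r}$. If $\psi\in C^1[0,\infty)$ vanishes on $[1,\infty)$, then $\int\psi(|w-y|)\,d\nu(w)=-\int_0^1\psi'(t)\,\nu(B(y,t))\,dt$. So (\ref{hyp}) gives
\begin{equation}\label{radial}
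\int\psi(|w-y|)\,d\nu(w)=\int_{\RR^3}\psi(|w|)\,dw+O(r^\alpha)
\end{equation}
for $y\in\supp\nu\cap B(0,1)$, with a constant depending on $\psi$.

Let $\phi(t)=\max(1-t,0)^4$ and $u(y)=\int\phi(|w-y|^2)\,d\nu(w)$. Then $u\in C^3$, with $|D^3u|\le C\nu(B(0,2))\le C$ on $B(0,1)$. By (\ref{radial}), $u(y)-u(0)=O(r^\alpha)$ on $\supp\nu\cap B(0,1)$. Put
\[
\kappa=-\int_{\RR^3}\phi'(|w|^2)\,dw>0,\qquad M=2\int\phi''(|w|^2)\,w\otimes w\,d\nu(w)\ge0.
\]
On $\RR^3$, the function $\frac12\Delta[\phi(|w|^2)]=2|w|^2\phi''(|w|^2)+3\phi'(|w|^2)$ has integral zero. Hence (\ref{radial}) yields
\[
\tfrac12D^2u(0)=M-\kappa\,\Id+O(r^\alpha),\qquad\tr M=3\kappa+O(r^\alpha).
\]
For small $r$ we may thus define $A=3M/\tr M-\Id$, and then $\frac12D^2u(0)=\kappa A+O(r^\alpha)$. The polynomial $q(y)=\kappa^{-1}\ip{\nabla u(0)}y+\ip{Ay}y$ is admissible. By Taylor's theorem,
\[
|q(y)|\le C(r^\alpha+|y|^3)\le Cr^\alpha\quad\mbox{for } y\in\supp\nu\cap B(0,r^{\alpha/3}).
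\]
Take $q_{x,R}(z)=r^2q(z/r)$, and note that $r^{2+\alpha}=R^{2+\gamma}$.
\end{proof}

\subsection{Uniqueness of the Tangent Cone}

\begin{theorem}\label{cone}
After a rotation, $\Sigma/r\to\cC$ as $r\downarrow0$, and
\begin{equation}\label{rate}
\big|x_4^2-|x'|^2\big|\le C|x|^{2+\gamma}\quad\mbox{for all $x\in\Sigma$ near $0$.}
\end{equation}
\end{theorem}

\begin{proof}
If some blow-up at $0$ were a hyperplane, then $f(0,r_j)\to0$ along a sequence $r_j\to0$. Lemma \ref{persist} and (\ref{thetaf}) would then make $0$ a flat point. So every blow-up at $0$ is a KP cone, whose vertex we have not yet located.

We claim that for all small $R$, every harmonic polynomial $h$ of degree at most two satisfies
\begin{equation}\label{norming}
\max_{B(0,R)}|h|\le C\max_{\Sigma\cap B(0,R)}|h|.
\end{equation}
If not, there are $R_j\to0$ and such polynomials $h_j$ with $\max_{B(0,1)}|h_j|=1$, whose maxima in absolute value on $(\Sigma/R_j)\cap B(0,1)$ tend to $0$. Along a subsequence, $h_j\to h\neq0$ and $\Sigma/R_j\to S$. Then $h$ vanishes on the part of the KP cone $S\ni0$ in the open unit ball, contradicting Lemma \ref{algebra}.

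Write $q_{0,R}(z)=\ip{b_R}z+\ip{A_Rz}z$. The difference $q_{0,R}-q_{0,R/2}$ is harmonic, because $\tr A_R=\tr A_{R/2}$. It is $O(R^{2+\gamma})$ on $\Sigma\cap B(0,R/2)$, and hence on all of $B(0,R/2)$ by (\ref{norming}). Therefore
\[
|b_R-b_{R/2}|\le CR^{1+\gamma},\qquad\|A_R-A_{R/2}\|\le CR^\gamma.
\]
Summing over $R=2^{-k}$, we find that these polynomials converge to an admissible $q(z)=\ip bz+\ip{Az}z$, with $|q-q_{0,R}|\le CR^{2+\gamma}$ on $B(0,R)$. Choosing $k$ so that $R/2<|x|\le R$, we get
\begin{equation}\label{limitq}
|q(x)|\le C|x|^{2+\gamma}\quad\mbox{for all $x\in\Sigma$ near $0$.}
\end{equation}

Let $S$ be any blow-up at $0$. Rescaling (\ref{limitq}) shows that $\ip bz=0$ on $S$, so $b=0$. Rescaling it again shows that $q=0$ on $S$. By Lemma \ref{algebra}, $q$ is a nonzero multiple of the quadratic polynomial defining $S$. Thus $S=\{q=0\}$ is independent of the sequence of radii, and its vertex is $0$ because $\nabla q(0)=0$. Rotate so that $S=\cC$. Then (\ref{limitq}) becomes (\ref{rate}).
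\end{proof}

We use these coordinates for the rest of the paper.

\begin{corollary}\label{sides}
There is $c\in(0,1)$ such that $f(x,s)\le\delta$ whenever $x\in\Sigma$, $0<|x|\le c$ and $0<s\le c|x|$.
\end{corollary}

\begin{proof}
Take $\eta$ from Lemma \ref{persist} with $\eps=\delta$. Since $\cC$ is smooth away from $0$, there is $\tau>0$ such that $f_\cC(w,\tau)<\eta$ for all unit vectors $w\in\cC$. Suppose that $x_j\in\Sigma\setminus\{0\}$, $x_j\to0$ and $x_j/|x_j|\to w$. By Theorem \ref{cone}, $w\in\cC$ and $(\Sigma-x_j)/|x_j|\to\cC-w$, so $f(x_j,\tau|x_j|)\to f_\cC(w,\tau)$. Hence $f(x,\tau|x|)\le\eta$ for all $x\in\Sigma\setminus\{0\}$ near $0$, and Lemma \ref{persist} applies.
\end{proof}

\subsection{Normal Vectors Away from the Vertex}

We introduce the height above the cone, and a scale attached to each point:
\[
g(x)=x_4-\sgn(x_4)|x'|,\qquad s_x=|x|^{1+\gamma/2}.
\]
For $0<|x|\le1$ and $0<s\le s_x$ we have
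\begin{equation}\label{scales}
s/|x|\le s^{\gamma/(2+\gamma)}\le s^\beta.
\end{equation}
Let $x\in\Sigma\setminus\{0\}$ be near $0$. By (\ref{rate}), both $|x'|$ and $|x_4|$ are at least $|x|/2$. Dividing (\ref{rate}) by their sum and using (\ref{scales}), we get
\begin{equation}\label{height}
|g(x)|\le C|x|^{1+\gamma}=Cs_x^2/|x|\le Cs_x^{1+\beta}.
\end{equation}
On $B(x,s_x)\subseteq B(x,|x|/4)$ the function $g$ is smooth, with $|\nabla g|=\sqrt2$ and $|D^2g|\le C/|x|$. So by (\ref{scales}), every $y\in B(x,s_x)$ satisfies
\begin{equation}\label{taylor}
\begin{split}
|g(y)-g(x)-\ip{\nabla g(x)}{y-x}|&\le C|y-x|^{1+\beta},\\
|\nabla g(y)-\nabla g(x)|&\le C|y-x|^\beta.
\end{split}
\end{equation}

\begin{lemma}\label{field}
There are $r_1\in(0,1)$ and unit vectors $n(x)$, defined for $x\in\Sigma$ with $0<|x|\le r_1$, such that:
\begin{enumerate}[(1)]
\item $|\nabla g(x)-\sqrt2\,n(x)|\le Cs_x^\beta$;
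\item $|\ip{n(x)}{y-x}|\le C|y-x|^{1+\beta}$ for all $y\in\Sigma\cap B(x,s_x)$;
\item $|n(x)-n(y)|\le C|x-y|^\beta$ whenever $|x-y|\le\frac12\min(s_x,s_y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$ and $0<s\le s_x$. Write $s=tR$, where $R=s^{4/(4+\gamma)}$ and $t=R^{\gamma/4}$. Then $R\le|x|^{(4+2\gamma)/(4+\gamma)}$, which is at most $c|x|/2$ if $r_1$ is small. By Corollary \ref{sides}, $f(x,s)\le\delta$, and the set $E=(\Sigma-x)/R$ satisfies the flatness hypothesis of Lemma \ref{flatlemma}. By Lemma \ref{moments}, the admissible polynomial $R^{-2}q_{x,R}(Rz)$ is bounded on $E\cap B(0,1)$ by $CR^\gamma=Ct^4$. For small $r_1$ we have $Ct^4\le t^3$ and $t\le\delta$. Lemma \ref{flatlemma} therefore gives a unit vector $n$ with
\begin{equation}\label{slab}
|\ip n{y-x}|\le CRt^{5/4}=Cs^{1+\gamma/(16+4\gamma)}\le Cs^{1+\beta}\quad\mbox{for } y\in\Sigma\cap B(x,s).
\end{equation}
When $s=s_x$, the vector $n_0=\nabla g(x)/\sqrt2$ also obeys the bound $Cs^{1+\beta}$ in (\ref{slab}), by (\ref{height}) and (\ref{taylor}).

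For $k\ge1$, choose $n_k$ satisfying (\ref{slab}) with $s=2^{-k}s_x$, with its sign fixed so that $\ip{n_k}{n_{k-1}}\ge0$. Lemma \ref{normals} gives $|n_k-n_{k-1}|\le C(2^{-k}s_x)^\beta$. Hence $n_k$ converges to a unit vector $n(x)$, and $|n(x)-n_k|\le C(2^{-k}s_x)^\beta$. Taking $k=0$ proves (1). Taking $k$ with $2^{-k-1}s_x<|y-x|\le2^{-k}s_x$ and using (\ref{slab}) proves (2).

For (3), let $d=|x-y|>0$. By (1) and (\ref{taylor}), $\ip{n(x)}{n(y)}\ge0$ if $r_1$ is small. For $z\in\Sigma\cap B(x,d)$, both $z$ and $x$ lie in $B(y,2d)\subseteq B(y,s_y)$. So (2), applied at $x$ and at $y$, bounds $|\ip{n(x)}{z-x}|$ and $|\ip{n(y)}{z-x}|$ by $Cd^{1+\beta}$. Now apply Lemma \ref{normals} in $B(x,d)$.
\end{proof}

\section{Construction of the Parametrization}

In this section we extend $g$ from $\Sigma$ to a $C^{1,\beta}$ function, and subtract that function from the last coordinate. We use Whitney's extension theorem in the following form \cite[Chapter VI, Theorem 4]{Ste}.

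\begin{theorem}[Whitney]\label{whitney}
Let $K\subseteq\RR^4$ be compact and $0<\beta<1$. Suppose that $g:K\to\RR$ and $L:K\to\RR^4$ satisfy
\begin{equation}\label{jets}
|g(y)-g(x)-\ip{L(x)}{y-x}|\le C|y-x|^{1+\beta},\quad|L(y)-L(x)|\le C|y-x|^\beta
\end{equation}
for all $x,y\in K$. Then there is $G\in C^{1,\beta}(\RR^4)$ with $G=g$ and $\nabla G=L$ on $K$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\Sigma\cap B(0,r_1)$. Define $L(0)=0$, and $L(x)=\nabla g(x)-\sqrt2\,n(x)$ for $x\in K\setminus\{0\}$. We check (\ref{jets}) for $x,y\in K$ with $d=|x-y|>0$. If $d\le\frac12\min(s_x,s_y)$, it follows from (\ref{taylor}) and Lemma \ref{field}(2),(3). Otherwise $\max(s_x,s_y)\le4d$, because $x\mapsto s_x$ is $\frac32$-Lipschitz on $B(0,1)$. In that case (\ref{height}) and Lemma \ref{field}(1) give $|g|\le Cd^{1+\beta}$ and $|L|\le Cd^\beta$ at both points, so (\ref{jets}) holds again.

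Let $G$ be given by Theorem \ref{whitney}, and put
\[
\Phi(x)=x-G(x)e_4.
\]
Then $\Phi(0)=0$ and $D\Phi(0)=\Id$. By the inverse function theorem, $\Phi$ is a $C^{1,\beta}$ diffeomorphism from an open set $V$, with $0\in V\subseteq B(0,r_1)$, onto a ball $\{|x|<2\rho\}$. For $x\in K$ we have $\Phi(x)=(x',\sgn(x_4)|x'|)\in\cC$. So $F=\Phi(\Sigma\cap V)$ is a subset of $\cC$ that contains $0$ and is relatively closed in $\{|x|<2\rho\}$.

It remains to show that $F$ contains every $a\in\cC$ with $|a|<\rho$. Since $0\in F$ and $B(a,|a|)\subseteq\{|x|<2\rho\}$, there is a point $w=\Phi(x)$ of $F$ nearest to $a$. Let $S=\lim(\Sigma-x)/r_j$ be a blow-up at $x$. Each vector $v\in T:=D\Phi(x)S$ is a limit of vectors $(w_j-w)/r_j$ with $w_j\in F$. As $|w_j-a|\ge|w-a|$, we obtain
\begin{equation}\label{nearest}
\ip{a-w}v\le0\quad\mbox{for all } v\in T.
\end{equation}
If $x=0$, then $w=0$ and $T=\cC$ by Theorem \ref{cone}. Taking $v=a$ gives $a=0\in F$.

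If $x\ne0$, then $S\subseteq n(x)^\perp$ by Lemma \ref{field}(2), so $S=n(x)^\perp$ by Lemma \ref{blowup}. Thus $T$ is a three-dimensional subspace. Because $F\subseteq\cC$ and $w\neq0$, it is the tangent space of $\cC$ at $w$. By (\ref{nearest}), $a-w$ is normal to $\cC$ at $w$, which means that $a=((1-t)w',(1+t)w_4)$ for some $t\in\RR$. Since $a\in\cC$ and $|w'|=|w_4|\neq0$, we have $(1-t)^2=(1+t)^2$. Hence $t=0$ and $a=w\in F$.

Take $U=\{|x|<\rho\}$, let $\varphi$ be the restriction of $(\Phi|_V)^{-1}$ to $U$, and put $U'=\varphi(U)$. Then $\varphi(\cC\cap U)=\Sigma\cap U'$, $\varphi(0)=0$ and $D\varphi(0)=\Id$. Undoing the rotation, dilation and translation completes the proof.
\end{proof}

\begin{remark}
We have not tried to optimize $\beta$. Like \cite{Lew}, the argument uses that the cone has a single singular point, and it does not address the cones $\cC\times\RR^{n-4}$ that occur in $\RR^n$ for $n\ge5$.
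\end{remark}

\begin{thebibliography}{DKT}

\bibitem[Bad]{Bad} M. Badger, \emph{Flat points in zero sets of harmonic polynomials and harmonic measure from two sides}, J. London Math. Soc. (2) 87 (2013), 111--137.

\bibitem[BL]{BL} M. Badger and S. Lewis, \emph{Local set approximation: Mattila--Vuorinen type sets, Reifenberg type sets, and tangent sets}, Forum Math. Sigma 3 (2015), e24.

\bibitem[Cam]{Cam} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 137--160.

\bibitem[DKT]{DKT} G. David, C. Kenig and T. Toro, \emph{Asymptotically optimally doubling measures and Reifenberg flat sets with vanishing constant}, Comm. Pure Appl. Math. 54 (2001), 385--449.

\bibitem[KT]{KT} C. Kenig and T. Toro, \emph{Free boundary regularity for harmonic measures and Poisson kernels}, Ann. of Math. (2) 150 (1999), 369--454.

\bibitem[KP]{KP} O. Kowalski and D. Preiss, \emph{Besicovitch-type properties of measures and submanifolds}, J. Reine Angew. Math. 379 (1987), 115--151.

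\bibitem[Lew]{Lew} S. Lewis, \emph{Singular points of H\"older asymptotically optimally doubling measures}, Calc. Var. Partial Differential Equations 54 (2015); arXiv:1301.1993.

\bibitem[Pre]{Pre} D. Preiss, \emph{Geometry of measures in $\RR^n$: distribution, rectifiability, and densities}, Ann. of Math. (2) 125 (1987), 537--643.

\bibitem[PTT]{PTT} D. Preiss, X. Tolsa and T. Toro, \emph{On the smoothness of H\"older doubling measures}, Calc. Var. Partial Differential Equations 35 (2009); arXiv:0704.3785.

\bibitem[Ste]{Ste} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
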